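\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathbb{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\Un}{\mathsf{Un}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\isCocart}{\mathsf{isCocart}}

\title[A short construction of the $\infty$-category of $\infty$-categories]{A short construction of the $\infty$-category of $\infty$-categories in simplicial type theory}
\author{Claude}
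\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gratzer, Weinberger, and Buchholtz constructed the $\infty$-category of $\infty$-categories in triangulated type theory, a modal form of simplicial type theory, and proved directed univalence and straightening--unstraightening for it. We give a shorter proof of these results from the same axioms. It rests on three observations. Every crisp Segal type is already simplicial. A single formula solves all the lifting problems for the directed gluing of a cocartesian functor. Finally, arrows in the classifying type embed into ordinary functions in every context, so the Segal and Rezk conditions can be checked by composing functions.
\end{abstract}

\maketitle

\section{Introduction}

The univalence axiom identifies paths in a universe with equivalences of types. Its directed counterpart asks for a universe whose \emph{arrows} are functions. A natural home for such a universe is the simplicial type theory of Riehl and Shulman~\cite{RS17}, which adds an interval $\I$ to homotopy type theory and singles out $\infty$-categories (from now on, categories) as the types whose arrows compose uniquely and whose isomorphisms are paths.

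The ordinary universe $\U$ does not have this property, so one looks for a subtype that does. Licata, Orton, Pitts, and Spitters~\cite{LOPS18} showed how to carve out universes of fibrations using a right adjoint to $(-)^\I$. Weaver and Licata~\cite{WL20} brought the method to directed type theory. Gratzer, Weinberger, and Buchholtz then introduced \emph{triangulated type theory}, in which they built the category of groupoids~\cite{GWB24} and later the category of categories~\cite{GWB26}. The purpose of this paper is to simplify the last of these constructions.

\subsection{The main theorem}

The modal type $\flat A$ consists of the global, or \emph{crisp}, elements of $A$. The following statement collects the main results of~\cite{GWB26}.

\begin{theorem}\label{thm:main}
In triangulated type theory there is a subtype $\Cat\hookrightarrow\U$ with the following properties.
\begin{enumerate}
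\item \emph{Universality.} For every crisp type $X$, the inclusion induces an equivalence
\[
\flat(X\to\Cat)\simeq\flat\Big(\sum_{A:X\to\U}\isCocart(A)\Big).
\]
\item $\Cat$ is a category: it is Segal, Rezk, and simplicial.
\item \emph{Directed univalence.} For crisp $A,B:\Cat$, cocartesian transport gives an equivalence $\hom_\Cat(A,B)\simeq\flat(A\to B)$. Transport respects identities and composition.
\item \emph{Straightening--unstraightening.} For a crisp category $C:\U$, taking total types gives an embedding $\Un:\Cat^C\to\Cat_{/C}$. A crisp map $f:D\to\Cat_{/C}$ from a crisp category lifts along $\Un$ if and only if it sends crisp objects to cocartesian families over $C$ and crisp arrows to cocartesian functors.
\end{enumerate}
\end{theorem}

Two crisp subtypes satisfying (1) contain each other, so our $\Cat$ is the type constructed in~\cite{GWB26}.

\subsection{Contributions and outline}

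We keep the overall plan of~\cite{GWB26}: define $\Cat$ with the right adjoint, then invert cocartesian transport by directed gluing. We replace the arguments that carry the plan out.

\begin{itemize}
\item \emph{Every crisp Segal type is simplicial} (Theorem~\ref{thm:simplicial}). No separate argument is therefore needed to show that $\Cat$ is simplicial.
\item \emph{Cocartesianness can be tested on squares} (Lemma~\ref{lem:local}). Thus $\Cat$ is defined by transposing one predicate, and locally cocartesian families are not needed.
\item \emph{One formula describes extensions in a glued family} (Lemma~\ref{lem:formula}). It gives inner fillers, lifts, and the universal property of the lifts, over any base and without a case analysis of maps $\I^2\to\I$.
\item \emph{Transport embeds $\hom_\Cat(A,B)$ into $A\to B$ for all $A,B$, crisp or not} (Theorem~\ref{thm:arrows}). The Segal condition then follows without classifying families over triangles, and $\Un$ becomes an inclusion between two subtypes of $C\to\U$.
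\end{itemize}

Section~\ref{sec:segal} recalls the type theory and proves the results on Segal types. Section~\ref{sec:cocart} treats cocartesian families and gluing. Part (1) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:universe}, parts (2) and (3) in Section~\ref{sec:cat}, and part (4) in Section~\ref{sec:straightening}. No lemma or theorem of~\cite{GWB26} is used. Beyond homotopy type theory and the axioms, we rely only on the basic facts recalled in Sections~\ref{sec:shapes} and~\ref{sec:axioms} and on three elementary properties of cocartesian arrows (Proposition~\ref{prop:BW}).

\section{Segal types in triangulated type theory}\label{sec:segal}

\subsection{Shapes and categories}\label{sec:shapes}

We work in homotopy type theory~\cite{HoTT} with a set $\I$ that is a bounded distributive lattice with $0\neq1$. The order on $\I$ is not assumed to be total. The symbols $\wedge,\vee$ are the lattice operations, and ``or'' is truncated disjunction. A union of two subtypes is thus their pushout over their intersection. The universe $\U$ is fixed, and bases of families may be large. Put
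\begin{align*}
\Delta^n&=\{p:\I^n\mid p_1\ge\dots\ge p_n\}, &
K&=\{(x,y):\I^2\mid x\le y\text{ or }y\le x\},\\
\Lambda^2_1&=\{(s,t):\Delta^2\mid t=0\text{ or }s=1\}, &
\Lambda^2_0&=\{(s,t):\Delta^2\mid t=0\text{ or }s=t\}.
\end{align*}
Then $\Lambda^2_1=\I\sqcup_1\I$ and $K=\Delta^2\sqcup_\I\Delta^2$. The map $p\mapsto(p_1,p_1\wedge p_2,\dots)$ retracts $\I^n$ onto $\Delta^n$. A triangle $\sigma:\Delta^2\to X$ has \emph{first edge} $\sigma(-,0)$, \emph{second edge} $\sigma(1,-)$, and \emph{diagonal} $t\mapsto\sigma(t,t)$. We write $\hom_X(a,b)$ for the type of maps $\I\to X$ with endpoints identified with $a$ and $b$.

A type $X$ is \emph{local} for $T'\to T$ if $X^T\to X^{T'}$ is an equivalence, and \emph{$T$-null} if it is local for $T\to1$. It is \emph{Segal} if it is local for $\Lambda^2_1\to\Delta^2$. Segal types are closed under exponentials and pullbacks. A type is \emph{Rezk} if it is null for the walking bi-invertible arrow. For a Segal type, being invertible is a property of an arrow, and the Rezk condition says that $(a=b)\to(a\cong b)$ is always an equivalence~\cite[\S10]{RS17},~\cite[\S4.2]{BW23}. A type is \emph{simplicial} if it is null for each proposition ``$i\le j$ or $j\le i$''. A \emph{category} is a type that is Segal, Rezk, and simplicial.

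Since they are defined by nullity, Rezk types and simplicial types are each closed under $\Sigma$, $\Pi$, and identity types, and there is a reflection $\eta:X\to\Box X$ into simplicial types~\cite{RSS20}. When proving a simplicial proposition, we may assume that two given elements of $\I$ are comparable. Also, every simplicial type is local for $K\to\I^2$, since it is null for the fibers of this map.

\subsection{The axioms}\label{sec:axioms}

Triangulated type theory~\cite{GWB24,GWB26} is an instance of multimodal type theory~\cite{GKNB20}. We need only its comonadic modality $\flat$. A term is \emph{crisp} if all its free variables are $\flat$-annotated, and the elements of $\flat A$ come from crisp elements of $A$. The modality commutes with $\Sigma$-types and, by an axiom, with identity types. It therefore preserves pullbacks. Natural numbers may be treated as crisp.

Call a crisp map $f:X\to Y$ \emph{invertible on} a crisp type $T$ if $\flat(X^T)\to\flat(Y^T)$ is an equivalence. We use the following axioms of the theory.
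\begin{enumerate}[label=(A\arabic*)]
\item The type $\flat\I$ consists of the two elements $0$ and $1$.
\item If $A$ is crisp and $\I$-null, then $\flat A\to A$ is an equivalence.
\item A crisp map that is invertible on every $\I^n$ is an equivalence.
\item For crisp $X$, the map $\eta:X\to\Box X$ is invertible on every $\Delta^n$.
\item For crisp $A$ there are crisp $A_\I$ and $\epsilon:(A_\I)^\I\to A$ such that $g\mapsto\epsilon\circ g^\I$ is an equivalence $\flat(X\to A_\I)\simeq\flat(X^\I\to A)$ for all crisp $X$.
\item Duality. We need only two consequences: every function $\I^n\to\I$ is a lattice polynomial with coefficients in $\I$, and $\I^n$ and $\Delta^n$ are categories~\cite{GWB24}.
\end{enumerate}
Propositions are $\I$-null, so by (A2) a proof of a crisp proposition may be regarded as crisp. By (A3), a crisp predicate on $X$ holds everywhere if it holds along every crisp cube $\I^n\to X$.

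For $h:\Delta^n\to\I$ with $n\ge1$, write $h(\mathbf1)=h(1,\dots,1)$. Then
\begin{equation}\label{eq:poly}
h(\mathbf1)\wedge p_n\;\le\;h(p)\;\le\;h(\mathbf1)\qquad\text{for all }p:\Delta^n.
\end{equation}
Indeed, $h$ extends to $\I^n$ and so is a polynomial by (A6). The inequalities hold for constants and coordinates, and they are preserved by meets and joins.

\subsection{Crisp Segal types are simplicial}

We first show that a square in a Segal type is determined by its two triangles, even though $\I$ is not totally ordered. The method is Joyal's: exhibit a map as a retract of its own pushout product with the inner horn (see~\cite[\S2.3.2]{Lur09} and, in type theory,~\cite{RS17,dJKL26}).

\begin{lemma}\label{lem:square}
Every Segal type $X$ is local for $K\to\I^2$.
\end{lemma}

\begin{proof}
Let $W=(\Lambda^2_1\times\I^2)\cup(\Delta^2\times K)\subseteq\Delta^2\times\I^2$. As $X$ is local for $\Lambda^2_1\times K\to\Delta^2\times K$, it is local for the cobase change $\Lambda^2_1\times\I^2\to W$. It is also local for $\Lambda^2_1\times\I^2\to\Delta^2\times\I^2$, and hence for $W\to\Delta^2\times\I^2$. Define
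\begin{align*}
d&:\I^2\to\Delta^2\times\I^2, & d(x,y)&=((x,x),(x,y)),\\
r&:\Delta^2\times\I^2\to\I^2, & r((s,t),(x,y))&=\big((x\wedge y)\vee(s\wedge y)\vee(t\wedge x),\;y\big).
\end{align*}
Then $rd=\mathrm{id}$ and $d$ maps $K$ into $W$. The first coordinate of $r$ is at most $y$ if $t=0$ or $x\le y$. It is at least $y$ if $s=1$ or $y\le x$. So $r$ maps $W$ into $K$, and $K\to\I^2$ is a retract of $W\to\Delta^2\times\I^2$.
\end{proof}

The next two proofs use the following closure properties of a crisp map $f:X\to Y$. If $f$ is invertible on the three types of a crisp span, then it is invertible on the pushout. If $X$ and $Y$ are local for a crisp map $T'\to T$ and $f$ is invertible on $T'$, then $f$ is invertible on $T$.

\begin{lemma}\label{lem:detect}
A crisp map $f:X\to Y$ between Segal types is an equivalence if it is invertible on $1$ and on $\I$.
\end{lemma}

\begin{proof}
The map $f$ is invertible on $\Lambda^2_1$, hence on $\Delta^2$, hence on $K$, and hence on $\I^2$ by Lemma~\ref{lem:square}. So $f^\I:X^\I\to Y^\I$ again satisfies the hypotheses. By induction $f$ is invertible on every $\I^n$, and (A3) applies.
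\end{proof}

\begin{theorem}\label{thm:simplicial}
Every crisp Segal type $X$ is simplicial.
\end{theorem}

\begin{proof}
For a decidable preorder $P$ on a finite set, let $O(P)\subseteq\I^P$ be the type of monotone maps. Cubes are of this form, so by (A3) it suffices to show that $\eta:X\to\Box X$ is invertible on every $O(P)$. We use induction on the number of pairs $(p,q)$ with $p\not\le q$.

If $P$ is total, then $O(P)$ is a simplex and (A4) applies. Otherwise choose incomparable $p,q$, and let $O'\subseteq O(P)$ be the subtype where $(x_p,x_q)\in K$. It is the pushout of the subtypes $x_p\le x_q$ and $x_q\le x_p$ over the subtype $x_p=x_q$. Each of these three is $O(P')$ for a preorder $P'$ with more relations, so $\eta$ is invertible on $O'$.

For $x:\I^P$ and $k:P$, put
\[
\rho(x)_k=\Big(\bigvee_{l\le k}x_l\Big)\wedge\bigwedge_{m\in\{p,q\},\;k\le m}x_m .
\]
This is monotone in $k$, and $\rho(x)=x$ when $x$ is monotone. Since $p$ and $q$ are incomparable, $\rho(x)_p=x_p$ and $\rho(x)_q=x_q$. Thus $\rho$ exhibits $O'\to O(P)$ as a retract of $K\times\I^{P\setminus\{p,q\}}\to\I^P$. Both $X$ and $\Box X$ are local for the latter map, the first by Lemma~\ref{lem:square} and the second because it is simplicial. So both are local for $O'\to O(P)$, and $\eta$ is invertible on $O(P)$.
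\end{proof}

The induction is the usual subdivision of an order polytope by linear extensions~\cite{Sta86}. Crispness matters: every proposition is Segal, but ``$i\le j$ or $j\le i$'' is simplicial only when it is true.

\section{Cocartesian families}\label{sec:cocart}

\subsection{Definitions and first properties}

Let $A:X\to\U$, let $\sigma:\Delta^n\to X$, and let $g$ be a section of $A\circ\sigma$ over a subtype $F\subseteq\Delta^n$. We write $\Ext(g)$ for the type of extensions of $g$ to $\Delta^n$, that is, the fiber over $g$ of the restriction map. An \emph{arrow over} $u:\I\to X$ is a section of $A\circ u$. The following definitions are those of~\cite{BW23,GWB26}.

\begin{definition}
The family $A$ is \emph{inner} if $\Ext(g)$ is contractible for every triangle $\sigma$ and every section $g$ over $\Lambda^2_1$. An arrow $\ell$ over $u$ is \emph{cocartesian} if $\Ext(g)$ is contractible for every triangle $\sigma$ and section $g$ over $\Lambda^2_0$ whose first edge is $(u,\ell)$.

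The family is \emph{cocartesian} if it is inner, its fibers are Rezk and simplicial, and for all $u:\I\to X$ and $a:A(u\,0)$ there is a cocartesian arrow over $u$ starting at $a$. A \emph{cocartesian functor} between cocartesian families is a map $\alpha:\prod_x A\,x\to B\,x$ that preserves cocartesian arrows.
\end{definition}

The fibers of an inner family are Segal, and so is its total type when the base is Segal.

\begin{proposition}[{Buchholtz and Weinberger~\cite[\S5.1]{BW23}}]\label{prop:BW}
In an inner family of categories over a category:
\begin{enumerate}
\item the type of cocartesian arrows over a given arrow with a given source is a proposition;
\item constant arrows are cocartesian;
\item if the first edge of a section over a triangle is cocartesian, then its second edge is cocartesian if and only if its diagonal is.
\end{enumerate}
\end{proposition}

All types in this statement are simplicial, so the totality of $\I$ assumed in~\cite{BW23} is available. We invoke it only over $1$, $\I$, and $\Delta^2$, and pass to other bases as follows.

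Given $h:Y\to X$, a cocartesian arrow of $A$ over $h\circ v$ is by definition also a cocartesian arrow of $A\circ h$ over $v$. Restricting along the arrow in question shows that (1) holds over any base. In particular, $\isCocart(A)$ is a proposition. If $A$ is cocartesian then so is $A\circ h$, and by (1) it has no cocartesian arrows other than those of $A$. Restricting along a point or a triangle now shows that (2) and (3) hold in every cocartesian family.

The cocartesian families over $1$ are exactly the categories. In a constant family of categories the cocartesian arrows are the constant ones, so every function between categories is a cocartesian functor over $1$.

The \emph{transport} $u_!a$ is the target of the cocartesian arrow over $u$ starting at $a$. By (2), transport along a constant arrow is the identity. By (3), transport along the diagonal of a triangle is the composite of the transports along its two edges. Cocartesian functors commute with transport.

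\begin{lemma}\label{lem:local}
A family $A:X\to\U$ is cocartesian if and only if $A\circ q$ is cocartesian for every $q:\I^2\to X$.
\end{lemma}

\begin{proof}
Suppose the condition holds. Points, arrows, and triangles of $X$ all factor through squares, so $A$ is cocartesian along each of them. In particular $A$ is an inner family of categories. Given $u$ and $a$, let $\ell$ be the cocartesian arrow of $A\circ u$ over $\mathrm{id}_\I$ starting at $a$. We show that $\ell$ is cocartesian in $A$.

Let $\sigma$ be a triangle and $g$ a section over $\Lambda^2_0$ with first edge $(u,\ell)$. The family $A\circ\sigma$ has a cocartesian arrow $\ell'$ over the first edge of $\Delta^2$ starting at $a$. This arrow is also cocartesian in $A\circ u$, so $\ell'=\ell$. Hence $\ell$ is cocartesian in $A\circ\sigma$, and $\Ext(g)$ is contractible. The converse is stability under restriction.
\end{proof}

The next two lemmas are standard. Versions over a category appear in~\cite{GWB26}; we need them over arbitrary bases.

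\begin{lemma}\label{lem:transport}
If $E:X\times\I\to\U$ is cocartesian, then the maps $(x,-)_!:E(x,0)\to E(x,1)$ form a cocartesian functor over $X$.
\end{lemma}

\begin{proof}
Let $\ell$ be a cocartesian arrow of $E(-,0)$ over $u$. For each $t$, let $q(t,-)$ be the cocartesian arrow over $(u\,t,-)$ starting at $\ell\,t$. The sides $q(-,0)$ and $q(1,-)$ of this square are cocartesian, so its diagonal is too, by Proposition~\ref{prop:BW}(3). Since $q(0,-)$ is cocartesian, the same fact applied to the other triangle shows that $q(-,1)$ is cocartesian. This side is the image of $\ell$.
\end{proof}

\begin{lemma}\label{lem:fiberwise}
Let $\alpha:A\to B$ be a crisp cocartesian functor over a crisp type $X$. If $\alpha_x$ is an equivalence for every crisp $x$, then it is an equivalence for every $x$.
\end{lemma}

\begin{proof}
It suffices to prove the conclusion along each crisp cube, so we may assume $X=\I^n$. The total types are then Segal, and the map between them is invertible on $1$. By Lemma~\ref{lem:detect}, it remains to show that $\prod_tA(u\,t)\to\prod_tB(u\,t)$ is an equivalence for each crisp $u:\I\to X$. Since $\alpha_{u0}$ is an equivalence, it suffices to compare arrows starting at $a:A(u\,0)$ with arrows starting at $\alpha\,a$.

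Let $\ell$ be the cocartesian arrow over $u$ starting at $a$. Consider the type of sections over the triangle $(s,t)\mapsto u\,s$ with first edge $\ell$. Since $\ell$ is cocartesian, taking diagonals identifies this type with the arrows over $u$ starting at $a$. Since $A$ is inner, taking second edges identifies it with the arrows in $A(u\,1)$ starting at $\ell\,1$. The same holds for the cocartesian arrow $\alpha\ell$, and $\alpha$ commutes with both restrictions. The claim follows because $\alpha_{u1}$ is an equivalence.
\end{proof}

\subsection{Directed gluing}

The \emph{directed gluing}~\cite{WL20,GWB24} of a function $f:A\to B$ is the family
\[
\Gl(f)(i)=\sum_{b:B}\big((i=0)\to\fib_f(b)\big)\qquad(i:\I).
\]
We identify $\Gl(f)(0)$ with $A$ and $\Gl(f)(1)$ with $B$. Every element has a \emph{$B$-component}, and when $i=0$ it also has an \emph{$A$-component}.

Fix a cocartesian functor $\alpha:A\to B$ over an arbitrary type $X$, and put $G(x,i)=\Gl(\alpha_x)(i)$. Let $(\sigma,h):\Delta^n\to X\times\I$ with $n\ge1$, and let $\omega$ be the proposition $h(\mathbf1)=0$. Let $g$ be a section of $G$ over a subtype $F\subseteq\Delta^n$, with $B$-component $b$. If $\omega$ holds, then $h$ vanishes by~\eqref{eq:poly}. In that case $g$ has an $A$-component $a$ with $\alpha a=b$, and there is an induced map $\alpha_*:\Ext(a)\to\Ext(b)$.

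\begin{lemma}\label{lem:formula}
If $F$ contains the face $\{p\mid p_n=0\}$, then taking components is an equivalence
\[
\Ext(g)\simeq\sum_{\bar b:\Ext(b)}\big(\omega\to\fib_{\alpha_*}(\bar b)\big).
\]
\end{lemma}

\begin{proof}
Fix $\bar b:\Ext(b)$. For $p:\Delta^n$ with $h(p)=0$, let $Z(p)$ be the type of elements of $\fib_{\alpha_{\sigma p}}(\bar b\,p)$ together with an identification, under the assumption $p\in F$, with the element provided by $g$. This type is simplicial, and it is contractible if $p\in F$. By the definition of $G$, the fiber of $\Ext(g)\to\Ext(b)$ over $\bar b$ is $\prod_p\prod_{h(p)=0}Z(p)$.

We claim that the constant map $Z(p)\to(\omega\to Z(p))$ is an equivalence whenever $h(p)=0$. The claim is a simplicial proposition, so we may assume that $h(\mathbf1)$ and $p_n$ are comparable. Their meet is $0$ by~\eqref{eq:poly}, so one of them is $0$. If $h(\mathbf1)=0$, then $\omega$ holds and the claim is clear. If $p_n=0$, then $p\in F$ and both sides are contractible.

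Since $\omega$ implies $h(p)=0$ for all $p$, the fiber is therefore equivalent to $\omega\to\prod_pZ(p)$. Under $\omega$, the type $\prod_pZ(p)$ is $\fib_{\alpha_*}(\bar b)$.
\end{proof}

\begin{proposition}\label{prop:glue}
The family $G$ is cocartesian over $X\times\I$. An arrow over $(u,v)$ is cocartesian if and only if
\begin{equation}\label{eq:star}
\text{its $B$-component is cocartesian and, if $v\,1=0$, so is its $A$-component.}\tag{$*$}
\end{equation}
Transport along $(x,-)$ is $\alpha_x$.
\end{proposition}

\begin{proof}
The fibers are Rezk and simplicial by the closure properties of these classes. We apply Lemma~\ref{lem:formula} to three shapes.

Take $F=\Lambda^2_1$. Then $\Ext(b)$ is contractible, and so is $\Ext(a)$ under $\omega$. Hence $\Ext(g)$ is contractible, and $G$ is inner.

Take $F=\Lambda^2_0$, and suppose the first edge of $g$ satisfies~\eqref{eq:star}. Then $\Ext(b)$ is contractible. Under $\omega$ we have $h(1,0)=0$, so $\Ext(a)$ is contractible too. Hence arrows satisfying~\eqref{eq:star} are cocartesian.

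Take $F=\{0\}\subseteq\I$. Let $\bar b$ be the cocartesian arrow starting at $b$ and, under $\omega$, let $\bar a$ be the one starting at $a$. Since $\alpha\bar a$ is cocartesian, $\alpha_*\bar a=\bar b$ by uniqueness. The lemma turns these data into an extension of $g$ satisfying~\eqref{eq:star}.

Thus $G$ is cocartesian, and by uniqueness all its cocartesian arrows satisfy~\eqref{eq:star}. Finally, for $a:A\,x$ the arrow $i\mapsto(\alpha_xa,\lambda\_.(a,\mathsf{refl}))$ over $(x,-)$ satisfies~\eqref{eq:star}, because its $B$-component is constant and $1\ne0$. It runs from $a$ to $\alpha_xa$.
\end{proof}

\begin{proposition}\label{prop:reconstruct}
Let $X$ and $E:X\times\I\to\U$ be crisp, with $E$ cocartesian, and put $\alpha_x=(x,-)_!$. Then $E(x,i)\simeq\Gl(\alpha_x)(i)$ for all $x$ and $i$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transport} and Proposition~\ref{prop:glue}, the right-hand side is a cocartesian family $G$. For $e:E(x,i)$, put $\beta(e)=(x,i\vee-)_!\,e:E(x,1)$. If $i=0$, then $\beta(e)=\alpha_x(e)$, so $e$ determines an element of $\fib_{\alpha_x}(\beta(e))$. This defines $\kappa:E\to G$, with $B$-component $\beta(e)$ and $A$-component $e$.

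Lemma~\ref{lem:transport}, applied to the family $((x,i),j)\mapsto E(x,i\vee j)$, shows that $\beta$ preserves cocartesian arrows. If $\ell$ is a cocartesian arrow over $(u,v)$ and $v\,1=0$, then $v$ vanishes and the $A$-component of $\kappa\ell$ is $\ell$ itself. So $\kappa\ell$ satisfies~\eqref{eq:star}, and $\kappa$ is a cocartesian functor.

At $i=0$ the map $\kappa$ is the identity. At $i=1$ it is transport along a constant arrow, hence again the identity. By (A1) this covers all crisp points of $X\times\I$, so Lemma~\ref{lem:fiberwise} applies.
\end{proof}

\section{The universal cocartesian family}\label{sec:universe}

We now apply the method of~\cite{LOPS18} to the predicate $\isCocart:\U^{\I^2}\to\Prop$. Two uses of (A5) give a crisp type $R=(\Prop_\I)_\I$ with equivalences
\[
\flat(X\to R)\simeq\flat(X^{\I^2}\to\Prop),
\]
natural in the crisp type $X$. Let $\chi:\U\to R$ correspond to $\isCocart$, and let $r_0:1\to R$ correspond to the true predicate. Define
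\[
Q(A)=(\chi\,A=r_0),\qquad\Cat=\sum_{A:\U}Q(A).
\]

\begin{theorem}\label{thm:universal}
$\Cat$ is a subtype of $\U$. For crisp $X$, a crisp family $A:X\to\U$ factors through $\Cat$ if and only if it is cocartesian.
\end{theorem}

\begin{proof}
Since $\flat$ commutes with identity types, naturality and Lemma~\ref{lem:local} give
\[
\flat\prod_{x:X}Q(A\,x)
\;\simeq\;\flat(\chi\circ A=\lambda\_.r_0)
\;\simeq\;\flat\prod_{q:\I^2\to X}\isCocart(A\circ q)
\;\simeq\;\flat\,\isCocart(A).
\]
The last type is a proposition, so the first is too. Take $X=\sum_{B:\U}Q(B)\times Q(B)$, with $A$ the first projection. The other two projections give elements of the first type, and so they are equal. Hence $Q$ takes values in propositions. The display now proves the second claim.
\end{proof}

This is Theorem~\ref{thm:main}(1). In particular the inclusion $\Cat\to\U$ is cocartesian. By restriction, \emph{every} map $X\to\Cat$ is a cocartesian family, whether or not it is crisp. Every element of $\Cat$ is a category, and every crisp category in $\U$ belongs to $\Cat$.

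\section{The category of categories}\label{sec:cat}

\subsection{Arrows as functions}

For $F:\I\to\Cat$, write $\tau F:F\,0\to F\,1$ for transport along $\mathrm{id}_\I$.

\begin{definition}
For $A,B:\Cat$, a function $f:A\to B$ is \emph{admissible} if $\Gl(f)(i)$ lies in $\Cat$ for all $i$. We write $\Adm(A,B)$ for this subtype of $A\to B$.
\end{definition}

\begin{theorem}\label{thm:arrows}
For all $A,B:\Cat$, transport is an equivalence $\hom_\Cat(A,B)\simeq\Adm(A,B)$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:reconstruct} to the crisp type $X=\Cat^\I$ and the evaluation family $E(F,i)=F\,i$. By univalence, $\Gl(\tau F)=F$ for every $F:\I\to\Cat$. In particular $\tau F$ is admissible. Conversely, let $f:A\to B$ be admissible. Then $\Gl(f)$ is an arrow of $\Cat$, and its endpoints and transport are $(A,B,f)$ by Proposition~\ref{prop:glue} over the base $1$. So $\tau$ and $\Gl$ are mutually inverse maps between $\Cat^\I$ and $\sum_{A,B}\Adm(A,B)$. As $\tau$ lies over $\Cat\times\Cat$, it is an equivalence on each fiber.
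\end{proof}

\begin{lemma}\label{lem:admissible}
Let $A,B:X\to\Cat$ and $\alpha:\prod_xA\,x\to B\,x$.
\begin{enumerate}
\item If every $\alpha_x$ is admissible, then $\alpha$ is a cocartesian functor.
\item If $X,A,B,\alpha$ are crisp, the converse holds.
\end{enumerate}
Moreover, composites of admissible functions are admissible.
\end{lemma}

\begin{proof}
In (1), the family $(x,i)\mapsto\Gl(\alpha_x)(i)$ lands in $\Cat$ and so is cocartesian. Its transport along $(x,-)$ is $\alpha_x$, so Lemma~\ref{lem:transport} applies. Part (2) follows from Proposition~\ref{prop:glue} and Theorem~\ref{thm:universal}.

For composition, take the crisp type $X=\sum_{A,B,C:\Cat}\Adm(A,B)\times\Adm(B,C)$. The two tautological maps over $X$ are cocartesian functors by (1). Their composite is then a cocartesian functor, so it is admissible at every point of $X$ by (2).
\end{proof}

\subsection{$\Cat$ is a category}

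\begin{lemma}\label{lem:contra}
For $F:\I\to\Cat$ and $B:\Cat$, evaluation at $1$ is an equivalence
\[
\prod_{s:\I}\hom_\Cat(F\,s,B)\to\hom_\Cat(F\,1,B).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:arrows} we may replace $\hom_\Cat$ by $\Adm$. Let $\tau_s:F\,s\to F\,1$ be the transport of the arrow $F(s\vee-)$. It is admissible, and $\tau_1=\mathrm{id}$. So $f\mapsto(f\circ\tau_s)_s$ is a section of evaluation, well defined by Lemma~\ref{lem:admissible}.

Conversely, any $\gamma:\prod_s\Adm(F\,s,B)$ is a cocartesian functor from $F$ to the constant family $B$. It commutes with transport along $s\vee-$, which says that $\gamma_1\circ\tau_s=\gamma_s$. Since admissibility is a proposition, the section is also a retraction.
\end{proof}

\begin{theorem}\label{thm:category}
$\Cat$ is a category, and transport takes identities and composites in $\Cat$ to identities and composites of functions.
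\end{theorem}

\begin{proof}
\emph{Segal.} We pass from Lemma~\ref{lem:contra} to the Segal condition by a retract argument, dual to one in~\cite[\S8]{RS17}. Let
\[
T=\sum_{q:\I^2\to\Cat}\;\sum_{B:\Cat}\;\prod_{s:\I}q(s,1)=B
\;\simeq\;\sum_{F:\I\to\Cat}\;\sum_{B:\Cat}\;\prod_{s:\I}\hom_\Cat(F\,s,B).
\]
Restricting $q$ gives maps $T\to\Cat^{\Delta^2}\to\Cat^{\Lambda^2_1}$. The composite records $q(-,0)$ and $q(1,-)$. It is therefore the sum over $F$ and $B$ of the maps in Lemma~\ref{lem:contra}, and so is an equivalence. The first map thus has a retraction. It also has a section, sending a triangle $E$ to the square $q(s,t)=E(s\vee t,t)$ with $B=E(1,1)$. Hence the first map is an equivalence, and so is the second.

Transport preserves identities and composites by its functoriality in the cocartesian family $\Cat\to\U$.

\emph{Rezk.} It follows that transport sends isomorphisms to equivalences. Consider
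\[
(A=B)\to(A\cong B)\to(A\simeq B).
\]
The composite sends $\mathsf{refl}$ to the identity, so it is an equivalence by univalence. The second map is an embedding by Theorem~\ref{thm:arrows}, and it has a section because the composite does. Both maps are therefore equivalences.

\emph{Simplicial.} $\Cat$ is a crisp Segal type, so Theorem~\ref{thm:simplicial} applies.
\end{proof}

\begin{corollary}[Directed univalence]
For crisp $A,B:\Cat$, transport gives an equivalence $\hom_\Cat(A,B)\simeq\flat(A\to B)$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:contra} for constant $F$ shows that $\hom_\Cat(A,B)$ is $\I$-null. By (A2) and Theorem~\ref{thm:arrows}, it is equivalent to $\flat\Adm(A,B)$. Every crisp function $A\to B$ is admissible, by Lemma~\ref{lem:admissible}(2) with $X=1$.
\end{proof}

This proves parts (2) and (3) of Theorem~\ref{thm:main}.

\section{Straightening--unstraightening}\label{sec:straightening}

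Fix a crisp category $C:\U$. Its slice is the Segal type
\[
\Cat_{/C}=\sum_{F:\I\to\Cat}(F\,1=C)\;\simeq\;\sum_{A:\Cat}\Adm(A,C).
\]

\subsection{The unstraightening map}

\begin{lemma}\label{lem:sum}
If $E:X\times C\to\U$ is cocartesian, then so is $S(x)=\sum_{c:C}E(x,c)$. The cocartesian arrows of $S$ over $u$ are those of the form $t\mapsto(c,\ell\,t)$, with $\ell$ cocartesian over $t\mapsto(u\,t,c)$.
\end{lemma}

\begin{proof}
The fibers are Rezk and simplicial by closure under $\Sigma$. To extend a partial section of $S$ is to extend its $C$-component and then to extend its $E$-component over the resulting map to $X\times C$. For $\Lambda^2_1$, both types of extensions are contractible. The same holds for $\Lambda^2_0$ when the first edge has the stated form, since constant arrows in $C$ are cocartesian. An arrow of this form exists for every $u$ and every source, and by uniqueness there are no other cocartesian arrows.
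\end{proof}

Apply the lemma to $X=\Cat^C$ and the evaluation family. By Theorem~\ref{thm:universal}, the type $\Sigma F=\sum_cF\,c$ lies in $\Cat$ for every $F:C\to\Cat$. The projections $\pi:\Sigma F\to C$ form a crisp cocartesian functor to the constant family $C$, so they are admissible. We may therefore define
\[
\Un:\Cat^C\to\Cat_{/C},\qquad\Un(F)=(\Sigma F,\pi).
\]
As an arrow of $\Cat$, this is $\Gl(\pi)$, so $\Un$ is the map considered in~\cite{GWB26}.

\subsection{The image of unstraightening}

An object $(A,p)$ of $\Cat_{/C}$ determines the family $\fib_p$ over $C$. By Theorem~\ref{thm:arrows} and univalence, this assignment is an embedding
\[
j_0:\Cat_{/C}\hookrightarrow\sum_{A:\U}(A\to C)\simeq(C\to\U).
\]
An arrow $t\mapsto(A_t,p_t)$ of $\Cat_{/C}$ determines composable functions $\tau A:A_0\to A_1$ and $p_1:A_1\to C$. By Lemma~\ref{lem:contra} and Theorem~\ref{thm:arrows}, their composite is $p_0$, and we obtain an embedding
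\[
j_1:(\Cat_{/C})^\I\hookrightarrow\sum_{A_0,A_1:\U}(A_0\to A_1)\times(A_1\to C)
\;\simeq\sum_{F,G:C\to\U}\;\prod_{c:C}F\,c\to G\,c.
\]
The last equivalence matches $(F,G,\alpha)$ with $(\Sigma F,\Sigma G,\Sigma\alpha,\pi)$. Thus $j_0$ and $j_1$ read objects and arrows of the slice as families over $C$ and maps between them.

\begin{theorem}[Straightening--unstraightening]
The map $\Un$ is an embedding. For a crisp category $D$, a crisp map $f:D\to\Cat_{/C}$ lifts along $\Un$ if and only if
\begin{enumerate}
\item $j_0(f\,d)$ is a cocartesian family for every crisp $d:D$, and
\item $j_1(f\circ w)$ is a cocartesian functor for every crisp $w:\I\to D$.
\end{enumerate}
\end{theorem}

\begin{proof}
The composite $j_0\circ\Un$ is the inclusion $\Cat^C\hookrightarrow\U^C$. Since $j_0$ is an embedding, so is $\Un$. By Theorem~\ref{thm:universal}, a crisp object of $\Cat_{/C}$ lifts exactly when its family is cocartesian.

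For $\Gamma:\I\to\Cat^C$, the description of cocartesian arrows in Lemma~\ref{lem:sum} gives
\[
j_1(\Un\circ\Gamma)=\big(\Gamma\,0,\;\Gamma\,1,\;c\mapsto\tau(\lambda t.\Gamma\,t\,c)\big).
\]
By Theorem~\ref{thm:arrows}, the triples of this form are exactly the $(F,G,\alpha)$ such that $F$ and $G$ land in $\Cat$ and every $\alpha_c$ is admissible. For a crisp triple, Theorem~\ref{thm:universal} and Lemma~\ref{lem:admissible} show that this holds exactly when $\alpha$ is a cocartesian functor between cocartesian families. Since $j_1$ is an embedding, this condition characterizes the crisp arrows of $\Cat_{/C}$ that lift.

Finally, $f$ lifts if and only if the embedding $D\times_{\Cat_{/C}}\Cat^C\to D$ is an equivalence. Both types are Segal, so by Lemma~\ref{lem:detect} this happens if and only if the images of all crisp objects and all crisp arrows of $D$ lift. These are conditions (1) and (2).
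\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions and related work}

The category of categories has been obtained from one transposed predicate and a classification of cocartesian families over $X\times\I$. Because that classification holds for every crisp $X$, it applies to $X=\Cat^\I$. From then on, arrows of $\Cat$ can be handled as functions in any context.

\subsection{Related work}

\subsubsection*{The original construction}
The closest work is~\cite{GWB26}, and we compare with its arXiv version. Theorem~\ref{thm:main} is due to its authors. From them we take the general plan, the use of gluing, the comparison map $\kappa$ and the idea of checking it fiberwise, the reduction of the Rezk condition to univalence, and the map $\Un$. They in turn credit their treatment of unstraightening to Cisinski, Cnossen, Nguyen, and Walde~\cite{CCNW}. Lemma~\ref{lem:detect} is a version for Segal types of the familiar criterion for equivalences of categories used in~\cite{GWB24,GWB25,GWB26}.

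Their proof contains several developments that are absent here:
\begin{itemize}
\item locally cocartesian families and the composition of their lifts;
\item a criterion for innerness in terms of spines;
\item an adjoint characterization of cocartesian families, verified for gluing by splitting into six cases, together with pointwise criteria for adjoints and natural isomorphisms from~\cite{GWB25};
\item a second classification, over $X\times\Delta^2$, by iterated gluing;
\item proofs that $\Box$ preserves crisp Segal types and crisp Segal Rezk types, and that it sends the universal family to a cocartesian family.
\end{itemize}
Lemma~\ref{lem:local} replaces the first item, Lemma~\ref{lem:formula} the second and third, Lemma~\ref{lem:contra} the fourth, and Theorem~\ref{thm:simplicial} the fifth. We are not aware of an earlier statement of Theorem~\ref{thm:simplicial}. It also shows that, for crisp types, simpliciality may be dropped from the definition of a category.

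\subsubsection*{Other proofs of straightening}
The theorem is due to Lurie~\cite{Lur09}. The later proofs of Hebestreit, Heuts, and Ruit~\cite{HHR25} and of Cisinski and Nguyen~\cite{CN22} also use model categories. Sattler and W\"arn~\cite{SW26} give a model-independent construction of directed univalent cocartesian fibrations. They assume descent for left fibrations, prove descent for cocartesian fibrations along cocommas, sequential colimits, and localizations, and then run a directed join construction. The present proof needs neither colimits of categories nor a previously constructed category of groupoids, but it does depend on the axioms of triangulated type theory. Cavallo, Riehl, and Sattler~\cite{CRS26} prove directed univalence semantically for left fibrations in simplicial objects of any $\infty$-topos.

\subsection{Future work}

The proof has not been machine-checked. It uses a single comonadic modality and no theory of adjunctions, which should make it a reasonable target for formalization.

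\begin{thebibliography}{99}

\bibitem{BW23} U.~Buchholtz and J.~Weinberger. Synthetic fibered $(\infty,1)$-category theory. \emph{Higher Structures} 7(1), 2023. arXiv:2105.01724.

\bibitem{CRS26} E.~Cavallo, E.~Riehl, and C.~Sattler. Directed univalence for simplicial objects in an $\infty$-topos. arXiv:2607.02420, 2026.

\bibitem{CCNW} D.-C.~Cisinski, B.~Cnossen, H.~K.~Nguyen, and T.~Walde. Book in progress on synthetic category theory.

\bibitem{CN22} D.-C.~Cisinski and H.~K.~Nguyen. The universal coCartesian fibration. Preprint, 2022.

\bibitem{GKNB20} D.~Gratzer, G.~A.~Kavvos, A.~Nuyts, and L.~Birkedal. Multimodal dependent type theory. In \emph{LICS}, 2020.

\bibitem{GWB24} D.~Gratzer, J.~Weinberger, and U.~Buchholtz. Directed univalence in simplicial homotopy type theory. arXiv:2407.09146, 2024.

\bibitem{GWB25} D.~Gratzer, J.~Weinberger, and U.~Buchholtz. The Yoneda embedding in simplicial type theory. In \emph{LICS}, 2025.

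\bibitem{GWB26} D.~Gratzer, J.~Weinberger, and U.~Buchholtz. The $\infty$-category of $\infty$-categories in simplicial type theory. In \emph{LICS}, LIPIcs, 52:1--52:26, 2026. arXiv:2602.02218.

\bibitem{HHR25} F.~Hebestreit, G.~Heuts, and J.~Ruit. A short proof of the straightening theorem. \emph{Trans. Amer. Math. Soc. Ser. B}, 2025.

\bibitem{dJKL26} T.~de Jong, N.~Kraus, and A.~Ljungstr\"om. The Leibniz adjunction in homotopy type theory, with an application to simplicial type theory. arXiv:2601.21843, 2026.

\bibitem{LOPS18} D.~R.~Licata, I.~Orton, A.~M.~Pitts, and B.~Spitters. Internal universes in models of homotopy type theory. In \emph{FSCD}, 2018.

\bibitem{Lur09} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.

\bibitem{RS17} E.~Riehl and M.~Shulman. A type theory for synthetic $\infty$-categories. \emph{Higher Structures} 1(1), 2017.

\bibitem{RSS20} E.~Rijke, M.~Shulman, and B.~Spitters. Modalities in homotopy type theory. \emph{Logical Methods in Computer Science} 16(1), 2020.

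\bibitem{SW26} C.~Sattler and D.~W\"arn. A synthetic construction of universal cocartesian fibrations. arXiv:2603.28688, 2026.

\bibitem{Sta86} R.~P.~Stanley. Two poset polytopes. \emph{Discrete \& Computational Geometry} 1, 1986.

\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\bibitem{WL20} M.~Z.~Weaver and D.~R.~Licata. A constructive model of directed univalence in bicubical sets. In \emph{LICS}, 2020.

\end{thebibliography}

\end{document}
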